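\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Small cuts and the Erd\H{o}s--R\'enyi component phenomenon\\ in percolation on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular graph on $n$ vertices with $d=\omega(1)$, and let $p=\frac{1+\epsilon}{d}$. We show that if $e(U,U^C)\ge d\min\{c|U|,\,C\epsilon^{-5/2}\log n\}$ whenever $|U|\le n/2$, where $c>0$ is any constant and $C$ is an absolute constant, then $G_p$ typically has a giant component of the same asymptotic order as in $G(n,\frac{1+\epsilon}{n})$, and all its other components have order $O(\log n)$. This strengthens a theorem of Diskin and Krivelevich by removing its assumptions of global expansion, of vertex expansion and on the degree, and it answers a question of theirs.

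More precisely, we find the cut size that forces this behaviour, as a function of $n$, $d$ and $\epsilon$, up to an absolute constant factor. For vertex-transitive graphs we obtain a full characterisation: the behaviour occurs for every $\epsilon>0$ if and only if every cut with $\omega(\log n)$ vertices on each side has $\omega(d\log(2n/d))$ edges.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
For a graph $G$ and $p\in[0,1]$, let $G_p$ be the random subgraph that keeps every edge independently with probability $p$. For $\epsilon>0$, let $y(\epsilon)$ be the root in $(0,1)$ of $y=1-e^{-(1+\epsilon)y}$. Erd\H{o}s and R\'enyi \cite{ER} proved that if $G=K_n$ and $p=\frac{1+\epsilon}{n}$, then \textbf{whp}\footnote{With probability tending to one as $n\to\infty$.} one component of $G_p$ has order $(1+o(1))y(\epsilon)n$ and the others have order $O(\log n)$. A $d$-regular graph on $n$ vertices for which this holds at $p=\frac{1+\epsilon}{d}$ is said to exhibit the \emph{Erd\H{o}s--R\'enyi component phenomenon} (ERCP). Classical examples are the hypercube \cite{AKS,BKL} and pseudo-random graphs \cite{FKM}.

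Diskin and Krivelevich \cite[Theorem 1]{DK1} gave a common explanation for these examples. They proved the ERCP for small constant $\epsilon$ when $d\ge\log^{\alpha}n$ and
\begin{enumerate}[(P1),noitemsep]
\item $e(U,U^C)\ge c_1|U|$ whenever $|U|\le n/2$;
\item $|N(U)|\ge c_3d|U|$ whenever $|U|\le c_2\log n$;
\item $e(U,U^C)\ge(1-\epsilon^3)d|U|$ whenever $|U|\le C'd\log n$.
\end{enumerate}
Here $\alpha,c_1,c_2,c_3>0$ are constants, $N(U)$ is the external neighbourhood, and $C'$ is large in terms of the other constants. They showed that $C'$ cannot be arbitrarily small, and asked in \cite[Section 6]{DK1} whether a graph of growing degree satisfying only (P1) and (P3) can typically have a second component of order $\omega(\log n)$.

Behind this lies a more basic problem: which cuts of $G$ obstruct the ERCP? We will see that a cut with $d\log n$ edges is already on the borderline of being harmless, however large its two sides are.

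\subsection{Main results}
The relevant cut size is $d\tau$, where $\ell$ should be thought of as $\log(n/d)$ and
\[
\tau=\tau(\epsilon,d,\ell):=\frac{\ell}{\epsilon^2}\cdot\min\left\{\frac{1}{\sqrt\epsilon},\ 1+\frac{\ell}{\epsilon^3d}\right\}.
\]

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $\epsilon,c\in(0,1]$ and $\lambda\ge1+\epsilon$ be constants. Let $d=\omega(1)$ and $\ell=\omega(1)$, with $\log(n/d)\le\ell\le\log n$. Let $G$ be a $d$-regular graph on $n$ vertices such that
\begin{equation}\label{eq:hyp}
e(U,U^C)\ge d\cdot\min\{c|U|,\,C\tau\}\qquad\text{for every $U\subseteq V(G)$ with $|U|\le n/2$},
\end{equation}
and let $p=\lambda/d$. Then \textbf{whp} $G_p$ has a component of order $(1+o(1))y(\lambda-1)n$, and all its other components have order at most $C\log n/(c\epsilon)^2$.
\end{theorem}

The main case is $\lambda=1+\epsilon$. Taking $\ell=\log n$, we may always replace $\tau$ in \eqref{eq:hyp} by $\epsilon^{-5/2}\log n$. Thus only sets of logarithmic size have to expand, and only by an arbitrarily small constant fraction of the degree. The graph may have a bisection with $O(d\log n)$ edges, and $d$ may grow arbitrarily slowly.

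Our second result shows that $\tau$ is optimal up to an absolute constant factor, simultaneously in $n$, $d$ and $\epsilon$. Below it, even the giant component can disappear.

\begin{theorem}\label{th:construction}
There is an absolute constant $c_0>0$ with the following property. Let $\epsilon\in(0,\frac16]$ be a constant, let $d=\omega(1)$ and $d=o(n)$, and put $\ell=\log(n/d)$ and $p=\frac{1+\epsilon}{d}$. There is a $d$-regular graph $G$ on $(1+o(1))n$ vertices with $e(U,U^C)\ge c_0d\min\{|U|,\tau\}$ whenever $|U|\le|V(G)|/2$, such that \textbf{whp} all components of $G_p$ have order at most $n(d/n)^{1/4}$.
\end{theorem}

The threshold $d\tau$ therefore has three regimes. It is of order $\epsilon^{-5/2}d\ell$ for $d\le\epsilon^{-5/2}\ell$, of order $\epsilon^{-5}\ell^2$ for $\epsilon^{-5/2}\ell\le d\le\epsilon^{-3}\ell$, and of order $\epsilon^{-2}d\ell$ for $d\ge\epsilon^{-3}\ell$.

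For vertex-transitive graphs, a condition on cuts is also necessary.

\begin{theorem}\label{th:transitive}
For a sequence of vertex-transitive graphs $G$ of order $n$ and degree $d=\omega(1)$, the following are equivalent.
\begin{enumerate}[(a),noitemsep]
\item $G$ exhibits the ERCP for every constant $\epsilon>0$.
\item For every constant $M_0$ there is a constant $K$ such that, for all large $n$, every $U\subseteq V(G)$ with $K\log n\le|U|\le n/2$ satisfies $e(U,U^C)\ge M_0\,d\log(2n/d)$.
\end{enumerate}
\end{theorem}

\subsection{Applications and comparison to previous results}
Suppose that (P1) and (P3) hold with $\epsilon\le\frac12$ and $C'\ge C\epsilon^{-5/2}/c_1$. Sets of size at most $C'd\log n$ satisfy $e(U,U^C)\ge d|U|/2$, and larger sets satisfy $e(U,U^C)\ge c_1C'd\log n$. Hence \eqref{eq:hyp} holds with $c=\frac12$ and $\ell=\log n$. So Theorem~\ref{th:main} contains \cite[Theorem 1]{DK1}, and the question above has a negative answer for every $d=\omega(1)$. The same argument recovers the two variants \cite[Theorems 3 and 4]{DK1}; for the first, take $\ell=\min\{\log n,\log(n/d)+\sqrt{c_1n/d}\}$.

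Diskin, Erde, Kang and Krivelevich \cite{DEKK}, and recently Diskin, Kang, Krivelevich and Markbreit \cite{DKKM}, obtained a giant component under weaker local assumptions than those of \cite{DK1}. Both results assume (P1), and neither gives a logarithmic bound on the other components. Constant degrees are treated in \cite{DK2}. Easo and Hutchcroft \cite{EH} proved uniqueness of the supercritical giant in sparse vertex-transitive graphs.

Conditions without global expansion are familiar at higher densities. By results of Lomonosov and Polesskii \cite{LP} and of Karger \cite{Kar}, $G_p$ is \textbf{whp} connected once $p$ times the edge-connectivity is a large multiple of $\log n$. Our last step is their contraction argument, applied to the large components only. Hartarsky, Severo and Teixeira \cite{HST} derive percolation from a very weak isoperimetric inequality. In our setting their theorem requires $pd$ to be a large constant.

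Our central quantity is the number of edges from a set $A$ to the large components of the percolated graph with $A$ deleted. Its analogue for infinite clusters drives the proof of supercritical sharpness by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}, which builds on ideas of Pete \cite{Pete} and Hutchcroft \cite{Hut}. Their estimate is for a fixed transitive graph. We need one that is uniform in the degree and sharp in $\epsilon$, and we prove it by a different method.

\subsection{Structure of the paper}
Section~\ref{s:prelim} contains notation and auxiliary lemmas. Theorems~\ref{th:main}, \ref{th:construction} and~\ref{th:transitive} are proved in Sections~\ref{s:main}, \ref{s:construction} and~\ref{s:transitive}. Section~\ref{s:discussion} lists what remains open.

\section{Preliminaries}\label{s:prelim}
Throughout, $G=(V,E)$ is a simple $d$-regular graph, $d\to\infty$, and $n=|V|$ is large. For disjoint $S,S'\subseteq V$ put $w(S,S')=e(S,S')/d$ and $\partial S=w(S,S^C)$. For $f,g\colon V\to\mathbb R$ put
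\[
Pf(x)=\frac1d\sum_{z\sim x}f(z),\qquad
\En(f,g)=\langle f,g-Pg\rangle=\frac1d\sum_{xz\in E}(f(x)-f(z))(g(x)-g(z)),
\]
where $\langle f,g\rangle=\sum_xf(x)g(x)$. We abbreviate $\En(f)=\En(f,f)$.

Give the edges independent exponential arrival times with mean $d$. Let $G(t)$ consist of the edges that have arrived by time $t$, which we call \emph{open}. Each edge is open with probability $p_t=1-e^{-t/d}\le t/d$. Let $C_t(x)$ be the vertex set of the component of $x$ in $G(t)$.

For $A\subseteq V$ and an integer $r\ge2$, let $W_{t,r}(A)$ be the set of vertices in components of $G(t)-A$ of order at least $r$. It increases with $t$ and decreases with $A$. When $A,t,r$ are understood, we write
\[
W=W_{t,r}(A),\qquad v(x)=\Prob[x\in W],\qquad X=w(A,W),\qquad F=F_{t,r}(A)=\Ex X=\sum_{x\in A}Pv(x).
\]
For an edge $e$ and a function $Y$ of the configuration, $\nabla_eY$ is the value of $Y$ with $e$ open minus its value with $e$ closed. We have $\nabla_e\one_W=\one_{B_e}$ for a set $B_e$ with $|B_e|<2r$. Indeed, consider the components of $G(t)-A$ with $e$ closed. If $B_e\neq\varnothing$, then either $B_e$ is a component of order less than $r$ which $e$ joins to $W$ (\emph{type I}), or $B_e$ is the union of two such small components, joined by $e$, and $|B_e|\ge r$ (\emph{type II}).

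The first lemma is the standard comparison with a Poisson branching process.

\begin{lemma}\label{l:gw}
Let $t\to\lambda>1$. For fixed $R$, the probability $\Prob[|C_t(x)|\ge R]$ converges, uniformly in $G$ and $x$, to a limit which decreases to $y(\lambda-1)$ as $R\to\infty$. Also, $1-1/\lambda\le y(\lambda-1)\le2(\lambda-1)$.
\end{lemma}

In particular, for every $\epsilon>0$ there is a constant $R$ such that, if $p\le\frac{1+\epsilon}{d}$, then
\begin{equation}\label{eq:3eps}
\Prob[x\text{ lies in a component of $G_p$ of order at least }R]\le3\epsilon\qquad\text{for all }x\in V.
\end{equation}

The next lemma is a well-known consequence of Freedman's inequality (see \cite{War}).

\begin{lemma}\label{l:conc}
Let $Y$ be a function of $m$ independent Bernoulli$(q)$ variables, each of which can change $Y$ by at most $D$. Then $\Prob[|Y-\Ex Y|\ge u]\le2\exp\{-u^2/(2mqD^2+2Du/3)\}$ for all $u>0$.
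\end{lemma}

We will also use the covariance formula for product measures. Let $\omega=(\omega_e)$ be independent Bernoulli$(q)$ variables, and obtain $\omega^s$ by resampling each coordinate independently with probability $s$. For families $f=(f_e)$ and $g=(g_e)$ of functions of $\omega$, where $f_e$ and $g_e$ do not depend on $\omega_e$, define
\[
[f,g]=q(1-q)\sum_e\int_0^1\Ex[f_e(\omega)g_e(\omega^s)]\,ds.
\]

\begin{lemma}\label{l:cov}
The form $[\cdot,\cdot]$ is symmetric, and $0\le[f,f]\le q(1-q)\sum_e\Ex f_e^2$. For any functions $Y,Z$ of $\omega$ we have $\Cov(Y,Z)=[\nabla Y,\nabla Z]$.
\end{lemma}
\begin{proof}
In the orthonormal Fourier basis (see \cite[Chapter 8]{OD}),
\[
[f,g]=q(1-q)\sum_e\sum_{S\not\ni e}\frac{\hat f_e(S)\hat g_e(S)}{|S|+1},\qquad \sqrt{q(1-q)}\,\widehat{\nabla_eY}(S)=\hat Y(S\cup\{e\})\quad(e\notin S).
\]
All the claims follow.
\end{proof}

\begin{lemma}\label{l:var}
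For any $A,t,r$ and any $a\colon V\to[0,\infty)$, we have $\Var\langle a,\one_W\rangle\le2r^2\|a\|_\infty\langle a,v\rangle$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:cov}, the variance is at most $2r\|a\|_\infty\sum_za(z)\sum_ep_t\Prob[z\in B_e]$. The inner sum is the expected number of open edges whose deletion removes $z$ from $W$. If $z\in W$, all such edges belong to any open $r$-vertex tree containing $z$ in $G-A$. So the inner sum is at most $rv(z)$.
\end{proof}

We need two facts about level sets. The first is Cheeger's inequality.

\begin{lemma}\label{l:cheeger}
If $g\ge0$ and $\partial S\ge c|S|$ for every subset $S$ of the support of $g$, then $\En(g)\ge\frac{c^2}{2}\langle g,g\rangle$.
\end{lemma}

The second is a discrete form of the Modica--Mortola estimate (see \cite{Mod}). The second term of the minimum uses the fact that $G$ is simple.

\begin{lemma}\label{l:level}
Let $b\in(0,1]$, let $h\colon V\to[0,1]$, and put $J=J(h):=\En(h)+b\langle h,1-h\rangle$. Then there is $s\in[\frac14,\frac34]$ such that
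\[
\partial\{h>s\}\le\Psi(J):=16000\,J\min\left\{\frac1{\sqrt b},\ 1+\frac{J}{bd}\right\}.
\]
\end{lemma}
\begin{proof}
Let $m\ge1$ be an integer, and take $m$ disjoint open intervals $I_1,\dots,I_m\subseteq(\frac14,\frac34)$ of length $\frac1{2m}$. Let $S_i=h^{-1}(I_i)$. Let $h_i$ be $h$ truncated at the two ends of $I_i$ and rescaled to take values in $[0,1]$. Then $\sum_i|S_i|\le6J/b$ and $\sum_i\En(h_i)\le4m^2J$. Hence some $i$ satisfies
\[
|S_i|\le\frac{18J}{bm}\qquad\text{and}\qquad\En(h_i)\le12mJ.
\]
Let $s$ be the midpoint of $I_i$, and let $S'=\{\frac14<h_i<\frac34\}\subseteq S_i$. An edge leaving $\{h>s\}$ either meets $S'$, or $h_i$ changes by at least $\frac12$ along it. Thus $\partial\{h>s\}\le|S'|+4\En(h_i)$.

For $m=\lceil b^{-1/2}\rceil$ this is at most $114J/\sqrt b$. For $m=1+\lfloor36J/(bd)\rfloor$ we have $|S_i|\le d/2$. Every vertex of $S'$ then has at least $d/2$ neighbours at which $h_i\in\{0,1\}$, so $\En(h_i)\ge|S'|/32$. In this case $\partial\{h>s\}\le36\En(h_i)\le432mJ$. The better of the two choices proves the lemma.
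\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:main}
Let us outline the argument. A large component $A$ merges with other large components at rate $F(A)$, so we want a lower bound on $F$. In Section~\ref{s:energy} we show that $F$ controls the energy $J$ of a truncation of $v$, up to an error involving variances. Lemma~\ref{l:level} then relates $J$ to a cut of $G$. When $r$ is constant the error is negligible, and in Section~\ref{s:gap} this gives a gap in the component sizes. When $r$ is of order $\log n$ and $d$ is small, the error can be large, because $A$ may surround dense pockets of $G$. In Section~\ref{s:touch} we avoid this by passing to an extremal set $A$, for which $X$ turns out to have small variance. Section~\ref{s:merge} completes the proof.

We take $C=10^{18}$, with no attempt at optimisation, and set
\[
b=\frac{\epsilon}{20},\qquad J_0=\frac{10^6\ell}{\epsilon^2},\qquad M=C\tau,\qquad t_0=1+\frac\epsilon4,\qquad t_1=1+\frac\epsilon2,\qquad t_2=1+\frac{3\epsilon}4.
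\]
Define $T$ by $p_T=p$, so that $T\ge1+\epsilon$ and $T\to\lambda$. In this section, implicit constants may depend on $\epsilon,c,\lambda$, and all estimates are uniform in $A$, $x$ and $t$.

We have $\Psi(J_0)\le16000\cdot20\cdot10^{12}\tau<M$. Therefore Lemma~\ref{l:level} and \eqref{eq:hyp} give the following.
\begin{itemize}
\item[$(\star)$] If $J(h)<J_0$, then for some $s\in[\frac14,\frac34]$ the smaller of the sets $\{h>s\}$ and $\{h\le s\}$ has at most $\Psi(J(h))/c<M/c$ vertices.
\end{itemize}

\subsection{An energy inequality}\label{s:energy}
Given $A,t,r$, put
\[
h=\min\{v/b,1\},\qquad\xi=P\one_W,\qquad\sigma^2(x)=\Var\xi(x).
\]
Note that $v\le h$, that $h=0$ on $A$, and that
\begin{equation}\label{eq:hPh}
\langle1-h,Ph\rangle=\En(h)+\langle h,1-h\rangle\le J(h)/b.
\end{equation}

\begin{lemma}\label{l:energy}
For all $A$, $r$ and $t\ge t_0$, we have $bJ(h)\le F+\frac1b\langle1-h,\sigma^2\rangle$.
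\end{lemma}
\begin{proof}
Fix $x\notin A$. Let $W'=W_{t,r}(A\cup\{x\})$ and $\xi'=P\one_{W'}(x)$. Given $W'$, there is no open edge from $x$ to $W'$ with probability $e^{-t\xi'}$. If $x\notin W$, then there is no such edge, and $W=W'$. Therefore
\[
t\,\Ex[\xi(x)\one_{x\notin W}]\le\Ex[t\xi'e^{-t\xi'}]\le\Ex[1-e^{-t\xi'}]\le v(x).
\]
On the other hand, $\Ex[\xi(x)\one_{x\notin W}]=(1-v(x))Pv(x)-\Cov(\xi(x),\one_{x\in W})$. The covariance is at most $\sqrt{v(x)\sigma^2(x)}\le bv(x)+\sigma^2(x)/(4b)$.

Suppose that $v(x)<b$. Since $1/t+b\le1-3b\le(1-b)^2$, we obtain $Pv(x)\le(1-b)v(x)+\sigma^2(x)/b$. That is,
\[
v(x)-Pv(x)\ge b^2h(x)-\sigma^2(x)/b.
\]
Multiply by $1-h(x)$, which vanishes when $v(x)\ge b$, and sum over $x\notin A$. As $\sum_{x\in A}(v(x)-Pv(x))=-F$, we get
\[
\langle1-h,v-Pv\rangle\ge-F+b^2\langle h,1-h\rangle-\tfrac1b\langle1-h,\sigma^2\rangle.
\]
The left side equals $-\En(h,v)$. This is at most $-b\En(h)$, because $h$ is a non-decreasing $\frac1b$-Lipschitz function of $v$.
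\end{proof}

\subsection{A gap in the component sizes}\label{s:gap}
\begin{lemma}\label{l:small}
If $R\ge2$ is a constant and $|A|=O(\log n)$, then $F_{t_0,R}(A)\ge\frac b2\min\{J_0,\,c^2|A|/32\}$.
\end{lemma}
\begin{proof}
Lemma~\ref{l:var} gives $\sigma^2\le2R^2Ph/d$. By \eqref{eq:hPh} and Lemma~\ref{l:energy}, $F\ge\frac b2J(h)$. So we may assume that $J(h)<J_0$.

A vertex of $W_{t_0,R}(\varnothing)\setminus W$ lies in $A$, or in a component of $G(t_0)-A$ of order less than $R$ that is joined to $A$ by an open edge. The expected number of such vertices is at most $(1+2R)|A|$. By Lemma~\ref{l:gw}, each vertex lies in $W_{t_0,R}(\varnothing)$ with probability at least $3b$. Hence only $O(\log n)$ vertices have $v<b$.

It follows that the smaller set in $(\star)$ is $\{h\le s\}$, and so $|\{h\le\frac14\}|<M/c$. By \eqref{eq:hyp}, Lemma~\ref{l:cheeger} applies to $g=\max\{\frac14-h,0\}$. As $g=\frac14$ on $A$, we get $J(h)\ge\En(g)\ge c^2|A|/32$.
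\end{proof}

\begin{lemma}\label{l:gap}
There are $\eta=\Theta(1)$ and integers $k_1\le k$ with
\[
k_1\le\frac{C\log n}{(c\epsilon)^2},\qquad\frac Mc\le k=O(d+\log n),\qquad\frac nk\le e^{2\ell},\qquad\eta k\ge20\log n,
\]
such that the following holds for all $t\in[t_1,T]$, $x\in V$ and $j\le2k$. The probability that $|C_t(x)|=j$ is at most $e^{-\eta j}$, and it is at most $n^{-10}$ if $j\ge k_1$.
\end{lemma}
\begin{proof}
Suppose first that $d>\sqrt n$. Take $k=\lfloor\epsilon d/20\rfloor$, $\eta=\epsilon^2/40$ and $k_1=\lceil400\log n/\epsilon^2\rceil$. If $|C_t(x)|=j$, then a breadth-first search from $x$ makes at least $j(d-j)$ queries and receives $j-1$ positive answers. Since $(d-j)p_t\ge1+\epsilon/4$, Chernoff's bound shows that this has probability at most $e^{-\eta j}$. The remaining claims are immediate.

Now suppose that $d\le\sqrt n$, so that $\ell\ge\frac12\log n$. Take
\[
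k_1=\lceil32J_0/c^2\rceil,\qquad k=\max\{k_1,\lceil M/c\rceil\}=\Theta(\log n),\qquad\eta=\frac{\epsilon^2J_0}{2560k}.
\]
These satisfy the displayed conditions. For $j\le2k$ we have $\mu_j:=\frac{\epsilon^2}{1280}\min\{J_0,c^2j/32\}\ge\eta j$, and $\mu_j\ge10\log n$ if $j\ge k_1$. Fix a constant integer $R\ge\max\{2,1/\eta\}$.

Write $G(t)$ as the union of $G(t_0)$ and an independent copy $G'$ of $G(t-t_0)$. The edge probability of $G'$ is $q\ge\epsilon/(8d)$. We explore $C_t(x)$, starting from $A=C_{t_0}(x)$. While there is an untested edge $uz$ with $u\in A$ and $z\notin A$, test whether it is in $G'$, and if so add $C_{t_0}(z)$ to $A$. Call the test \emph{successful} if $uz\in G'$ and $|C_{t_0}(z)|\ge R$.

At each stage $A$ is a union of components of $G(t_0)$, and nothing is known about $G(t_0)-A$. So the $i$-th test succeeds with conditional probability $q_i=q\,\Prob[z\in W_{t_0,R}(A)]$, for the current $A$ and $z$. Let $N$ be the number of successes. Since $1-q_i/2\le e^{-q_i/2}$, a supermartingale argument gives
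\[
\Ex\left[2^{-N}\exp\Big\{\tfrac12\sum_iq_i\Big\}\right]\le1.
\]
At the end $A=C_t(x)$, and all edges leaving it have been tested. By monotonicity in $A$, we have $\sum_iq_i\ge qd\,F_{t_0,R}(C_t(x))$. On the event $|C_t(x)|=j$, Lemma~\ref{l:small} therefore gives $\frac12\sum_iq_i\ge2\mu_j$, while $N\le j/R\le\mu_j$. So this event has probability at most $e^{-\mu_j}$.
\end{proof}

From now on $r=k$, and we drop this index. A component is \emph{large} if its order is at least $k$.

\begin{lemma}\label{l:volume}
Let $t\in\{t_1,T\}$. With probability at least $1-n^{-2}$, no component of $G(t)$ has order in $[k_1,k)$, and $|W_t(\varnothing)|=(y(t-1)+o(1))n$.
\end{lemma}
\begin{proof}
The first event fails with probability at most $n^{-8}$, by Lemma~\ref{l:gap}. The same lemma gives $\Prob[R\le|C_t(x)|<k_1]\le\sum_{j\ge R}e^{-\eta j}$. Letting $R\to\infty$ slowly in Lemma~\ref{l:gw}, we find that $\Ex|W_{t,k_1}(\varnothing)|=(y(t-1)+o(1))n$. One edge changes $|W_{t,k_1}(\varnothing)|$ by at most $2k_1=O(\log n)$. Now apply Lemma~\ref{l:conc} with $u=n^{2/3}$.
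\end{proof}

\subsection{Large sets touch large components}\label{s:touch}
Put $Q(A)=\Ex|W_{t_1}(A)|$ and $\theta_0=J_0/(120n)$. The next lemma is the core of the proof.

\begin{lemma}\label{l:touch}
If $|A|\ge k$ and $t\ge t_2$, then $F_t(A)+n^{-2}\ge\frac{\theta_0}{8}Q(A)$.
\end{lemma}
\begin{proof}
For $t\in[t_1,t_2]$ define
\[
\theta(t)=\min\left\{\frac{F_t(A)+n^{-2}}{Q(A)}:|A|\ge k,\ Q(A)>0\right\}.
\]
If there is no such $A$, there is nothing to prove. Otherwise $\theta$ is a minimum of finitely many smooth non-decreasing functions, so it is Lipschitz and non-decreasing. By monotonicity of $F_t$, it suffices to show that $\theta(t_2)\ge\theta_0/8$. Suppose that this fails.

Fix $t\in(t_1,t_2)$ at which $\theta$ is differentiable, and fix a minimising set $A$. Primes denote derivatives in $t$ with $A$ fixed. Then $\theta'=F'/Q(A)$, and Russo's formula gives
\begin{equation}\label{eq:russo}
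v'(x)=\frac1d\sum_e\Prob[x\in B_e,\ e\text{ closed}],\qquad F'=\sum_{x\notin A}w(x,A)v'(x)=\frac{1-p_t}{d}\sum_e\Ex\nabla_eX.
\end{equation}

\medskip\noindent\textbf{Step 1: $\Var X=o(d)F'$.}
Let $Y=X+n^{-2}-\theta|W_{t_1}(A)|$, so that $\Ex Y=0$. Fix $x\notin A$, and let $B$ be its component in $G(t)-A$. Condition on $B$, and suppose that $|B|<k$. The arrival times in $G-(A\cup B)$ keep their original distribution, and $W_s(A)=W_s(A\cup B)$ for $s\in\{t_1,t\}$. So the conditional expectation of $Y+w(B,W)$ is
\[
F_t(A\cup B)+n^{-2}-\theta Q(A\cup B),
\]
which is non-negative by the definition of $\theta$. Together with \eqref{eq:russo}, this yields
\[
\Ex[Y\one_{x\in W}]=-\Ex[Y\one_{x\notin W}]\le\Ex[w(B,W)\one_{x\notin W}]\le v'(x).
\]
Multiplying by $w(x,A)$ and summing, we get $\Cov(Y,X)\le F'$. In other words, $\Var X\le F'+\theta\Cov(Z,X)$, where $Z=\Ex[\,|W_{t_1}(A)|\mid G(t)]$.

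Given $G(t)$, the graph $G(t_1)$ is obtained by independent thinning. Hence $0\le\nabla_eZ\le2k$. By Lemma~\ref{l:cov} and \eqref{eq:russo}, $\Cov(Z,X)\le2k\,dp_tF'\le4kF'$. Finally, $k\theta\le k\theta_0=O((d+\log n)\log n/n)=o(d)$.

\medskip\noindent\textbf{Step 2: $\langle1-h,\sigma^2\rangle=o(F')+o(J(h))+O(n^{-12})$.}
Call $B\subseteq V\setminus A$ \emph{heavy} if $w(A,B)\ge\eta|B|/8$, and \emph{light} otherwise. Split $\nabla_e\xi(x)=P\one_{B_e}(x)$ as $f_e^x+g_e^x$, where $f_e^x$ is the contribution when $B_e$ is heavy and $g_e^x$ is the contribution when it is light. By Lemma~\ref{l:cov},
\[
\sigma^2(x)\le2[f^x,f^x]+2p_t(1-p_t)\sum_e\Ex(g_e^x)^2.
\]

\emph{Heavy sets.} We have $P\one_B\le|B|/d$, $\sum_xP\one_B(x)=|B|$ and $\nabla_eX=w(A,B_e)$. So for any two configurations $\omega,\tilde\omega$,
\[
\sum_xf_e^x(\omega)f_e^x(\tilde\omega)\le\frac{64}{\eta^2d}\,\nabla_eX(\omega)\,\nabla_eX(\tilde\omega).
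\]
By Lemma~\ref{l:cov} and Step 1, $\sum_x[f^x,f^x]\le\frac{64}{\eta^2d}\Var X=o(F')$.

\emph{Light sets.} Below, $H$ ranges over connected subgraphs of $G-A$ whose vertex set $B=V(H)$ is light and has fewer than $2k$ vertices. Let $\pi(H)$ be the probability that $H$ is a component of $G(t)-A$. Then
\[
\pi(H)=e^{t\,w(A,B)}\,\Prob[H\text{ is a component of }G(t)]\le e^{\eta|B|/4}\,\Prob[H\text{ is a component of }G(t)].
\]
If an open edge $e$ lies in a component of $G(t)$ of order $j<2k$, then closing $e$ leaves one of its endpoints in a component of order between $j/2$ and $j$. By Lemma~\ref{l:gap}, the former event thus has probability $O(e^{-\eta j/2}/d)$. Hence, for every vertex $u$, edge $e$ and $j<2k$,
\begin{equation}\label{eq:pi}
\sum_{H:\,u\in B,\,|B|=j}\pi(H)\le e^{-3\eta j/4},\qquad\sum_{H:\,e\in E(H),\,|B|=j}\pi(H)=O\big(e^{-\eta j/4}/d\big).
\end{equation}

If $e$ is open and $B_e$ is light and of type II, then $B_e$ spans a component $H$ of $G(t)-A$ containing $e$, with $|B_e|\ge k$. By \eqref{eq:pi} this has probability $O(n^{-15})$. Summing over $e$ and $x$, type II contributes $O(n^{-12})$.

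For type I, condition on the component $H$ on $B_e$. The expected number of edges from $B$ to $W_t(A\cup B)$ is at most $d\langle P\one_B,v\rangle\le d\langle P\one_B,h\rangle$. So the contribution of type I to $p_t(1-p_t)\sum_e\Ex(g_e^x)^2$ is at most $2\sum_H\pi(H)(P\one_B(x))^2\langle P\one_B,h\rangle$. Using $P\one_B\le|B|/d$, its contribution to $\langle1-h,\sigma^2\rangle$ is at most
\begin{equation}\label{eq:typeI}
\frac4d\sum_H\pi(H)\,|B|\,\langle P\one_B,1-h\rangle\langle P\one_B,h\rangle.
\end{equation}
Let $\rho(x,z)=h(x)(1-h(z))+h(z)(1-h(x))$. This is the probability that independent Bernoulli variables with means $h(x)$ and $h(z)$ differ, so $\rho$ satisfies the triangle inequality. If $x\sim u$ and $z\sim u'$ with $u,u'\in B$, then following a path in $H$ from $u$ to $u'$ gives
\[
(1-h(x))h(z)\le\rho(x,u)+\sum_{e\in E(H)}\rho(e)+\rho(u',z).
\]
Consequently,
\[
\langle P\one_B,1-h\rangle\langle P\one_B,h\rangle\le\frac{2|B|}{d}\sum_{u\in B}\sum_{x\sim u}\rho(x,u)+|B|^2\sum_{e\in E(H)}\rho(e).
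\]
By \eqref{eq:pi} and \eqref{eq:hPh}, the sum \eqref{eq:typeI} is $O(d^{-2})\sum_{e\in E}\rho(e)=O(d^{-1})\langle1-h,Ph\rangle=o(J(h))$.

\medskip\noindent\textbf{Step 3: a differential inequality.}
By Lemma~\ref{l:energy} and Step 2,
\[
F+n^{-2}+\epsilon F'\ge\tfrac b2J(h).
\]
We claim that $J(h)\ge\frac{J_0}{n}\sum_xh(x)$. This is clear if $J(h)\ge J_0$. Otherwise, apply $(\star)$. The set $\{h\le s\}$ contains $A$, and $|A|\ge M/c$. So the smaller set is $\{h>s\}$, and it has $O(J(h))$ vertices. The sum of $h$ over $\{h\le\frac34\}$ is at most $4J(h)/b$. Thus $\sum_xh(x)=O(J(h))$, and the claim follows since $J_0=o(n)$.

By \eqref{eq:3eps} we have $v\le3\epsilon$, and hence $v\le3\epsilon h$. So $Q(A)\le\sum_xv(x)\le3\epsilon\sum_xh(x)$. Combining these bounds and dividing by $Q(A)$ gives
\[
\theta+\epsilon\theta'\ge\frac{bJ_0}{6\epsilon n}=\theta_0.
\]
Therefore $\theta'\ge7\theta_0/(8\epsilon)$ almost everywhere in $(t_1,t_2)$. Integrating, $\theta(t_2)\ge7\theta_0/32>\theta_0/8$, a contradiction.
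\end{proof}

\subsection{Large components merge}\label{s:merge}
Let $N_t$ be the number of large components of $G(t)$, and let $m(t)=\Ex N_t-1$, for $t\in[t_2,T]$. Each closed edge arrives at rate $1/d$. An arrival increases $N_t$ only if it meets a component of order in $[k/2,k)$. By Lemma~\ref{l:gap}, the expected rate of such arrivals is at most $n^{-8}$. An arrival between two large components decreases $N_t$ by one. Hence
\[
m'(t)\le n^{-8}-\frac12\,\Ex\sum_Aw(A,W_t(A)),
\]
where $A$ ranges over the large components of $G(t)$.

The event that a given set $A$ is a component of $G(t)$ is independent of the arrival times in $G-A$. So Lemma~\ref{l:touch} gives
\[
\Ex\sum_Aw(A,W_t(A))\ge\frac{\theta_0}{8}\,\Ex\sum_A|W_{t_1}(A)|-\frac1n=\frac{\theta_0}{8}\,\Ex\big[(N_t-1)|W_{t_1}(\varnothing)|\big]-\frac1n.
\]
The equality holds because each vertex of $W_{t_1}(\varnothing)$ lies in exactly one large component of $G(t)$. The variable $(N_t-1)|W_{t_1}(\varnothing)|$ is non-negative. By Lemmas~\ref{l:gw} and~\ref{l:volume}, $|W_{t_1}(\varnothing)|\ge\epsilon n/4$ with probability at least $1-n^{-2}$. So the last expectation is at least $\frac{\epsilon n}{4}(m(t)-\frac1n)$, and
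\[
m'(t)\le-\kappa\Big(m(t)-\frac1n\Big)+\frac1n,\qquad\text{where }\kappa=\frac{\epsilon J_0}{7680}.
\]
We have $m(t_2)\le n/k\le e^{2\ell}$, $\kappa\ge1$ and $\kappa(T-t_2)\ge\kappa\epsilon/4\ge3\ell$. Hence $m(T)\le e^{-\ell}+2/n$, and
\[
\Prob[N_T\ge2]\le m(T)+\Prob[N_T=0]=o(1).
\]
By Lemma~\ref{l:volume}, \textbf{whp} the unique large component has order $(1+o(1))y(\lambda-1)n$, and all other components have order less than $k_1$. \qed

\section{Proof of Theorem \ref{th:construction}}\label{s:construction}
In this section implicit constants are absolute, unless they carry the subscript $\epsilon$. Let $\mu=\gamma\tau$, where $\gamma\in(0,1)$ is a small absolute constant to be chosen later. Note that $\mu\to\infty$ and $\mu=O_\epsilon(\ell)$.

\paragraph{The graph.}
If $\mu\le d/10$, let $H_0$ be a single vertex, and put $m=1$, $\Delta=2$ and $s=\lfloor\mu\rfloor$. Otherwise, let $H_0$ be a cubic graph on $m=2\lceil20\mu/d\rceil$ vertices with edge expansion $\Omega(1)$ (see \cite{Bol}), and put $\Delta=5$ and $s=\lfloor d/10\rfloor$. In both cases $sm=\Theta(\mu)$, and $q:=d+1-\Delta s$ satisfies $\Delta s\le d/2\le q\le d$.

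Let $H$ be the Cartesian product of $H_0$ with a cycle of length $\lfloor n/(qm)\rfloor$. It is $\Delta$-regular. Replace each vertex of $H$ by a clique of order $q$, and each edge by an $s$-regular bipartite graph between the two cliques. The resulting graph $G$ is $d$-regular. It consists of cyclically ordered \emph{layers}, one for each copy of $H_0$, of size $qm=O_\epsilon(d+\ell)=o(n)$. So $G$ has $(1+o(1))n$ vertices. Every vertex has $\beta d$ neighbours in each of the two adjacent layers, where $\beta=s/d=\Theta(\min\{1,\mu/d\})$.

\paragraph{Its cuts.}
Let $0<|U|\le|V|/2$. Let $I\subseteq V(H)$ index the cliques with more than half of their vertices in $U$. Let $z$ be the size of the symmetric difference of $U$ and the union of these cliques. Counting edges inside cliques and between cliques, respectively, gives
\[
e(U,U^C)\ge qz/2\qquad\text{and}\qquad e(U,U^C)\ge sq\,e_H(I,I^C)-qz.
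\]
If $z\ge|U|/3$, the first bound gives $e(U,U^C)\ge d|U|/12$. Otherwise $\frac23|U|\le q|I|\le\frac23|V|$, and the two bounds together give $3e(U,U^C)\ge sq\,e_H(I,I^C)$.

Some copy of $H_0$ has at most $2m/3$ vertices in $I$. If another copy has more than $5m/6$, then at least $m/6$ of the cycles are cut. If not, expansion inside the copies gives $\Omega(|I|)$ cut edges. So $e_H(I,I^C)=\Omega(\min\{|I|,m\})$. For either choice of $H_0$, we conclude that $e(U,U^C)=\Omega(d\min\{|U|,\mu\})$, as required.

\paragraph{Percolation.}
Take $R$ as in \eqref{eq:3eps}, and let $a=\lceil\sqrt{\beta/\epsilon}\,\rceil$. A \emph{window} is the subgraph induced by consecutive layers $V_{-R},\dots,V_{R+a}$. It is \emph{crossed} if it contains an open path from $V_{-R}$ to $V_{R+a}$.

Let $W$ be the set of vertices connected to $V_{R+a}$ in $G_p[V_1\cup\dots\cup V_{R+a}]$, and let $u_j=\max_{x\in V_j}\Prob[x\in W]$. Then $u_0=0$, and $u_j\le3\epsilon$ for $j\le a$ by \eqref{eq:3eps}. A union bound over the first edge of a path gives
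\[
u_j\le(1+\epsilon)\big(\beta u_{j-1}+(1-2\beta)u_j+\beta u_{j+1}\big)\qquad(1\le j<a).
\]
Thus $u_{j+1}-2u_j+u_{j-1}\ge-3\epsilon^2/\beta$. Summing twice, $u_a\ge au_1-\frac{3\epsilon^2}{\beta}\binom a2$, and so
\[
u_1\le5\epsilon\min\{1,\sqrt{\epsilon/\beta}\}.
\]

Let $S$ be the set of vertices of $V_0$ with an open edge to $W$. Then $\Ex|S|\le qm\cdot sp\cdot u_1=O(\mu u_1)$. Given $W$ and $S$, the edges of the window that avoid $W$ are still independent and open with probability $p$. If the window is crossed, these edges put some vertex of $S$ in a component of order at least $R$; to see this, follow a crossing from its last vertex in $W$ to $V_{-R}$. By Harris's inequality, \eqref{eq:3eps} and Jensen's inequality, the window is not crossed with probability at least $\Ex(1-3\epsilon)^{|S|}\ge e^{-6\epsilon\Ex|S|}$. Here
\[
6\epsilon\Ex|S|=O\Big(\min\big\{\epsilon^2\mu,\ \epsilon^{5/2}(\mu+\sqrt{\mu d})\big\}\Big).
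\]
If $\ell\le\epsilon^3d$, then $\tau\le2\ell/\epsilon^2$. Otherwise $\tau\le\min\{\epsilon^{-5/2}\ell,\,2\ell^2/(\epsilon^5d)\}$. In both cases $6\epsilon\Ex|S|=O(\sqrt\gamma\,\ell)$. Choose $\gamma$ so that this is at most $\ell/2$.

Arrange as many disjoint windows as possible around the cycle. There are $\Omega_\epsilon(e^\ell/\ell)$ and $O(e^\ell)$ of them, and they are crossed independently. The probability that some $\lceil e^{2\ell/3}\rceil$ consecutive windows are all crossed is $O(e^\ell\exp\{-e^{\ell/6}\})=o(1)$. No component passes through an uncrossed window. So \textbf{whp} every component has order $O_\epsilon((d+\ell)e^{2\ell/3})$, which is at most $de^{3\ell/4}=n(d/n)^{1/4}$. \qed

\section{Proof of Theorem \ref{th:transitive}}\label{s:transitive}
Put $\ell_0=\log(2n/d)$. A \emph{translate} of $U$ is its image under an automorphism of $G$. The image under a uniformly random automorphism contains any given vertex with probability $|U|/n$. We pass to subsequences freely.

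\subsection{The cut condition is sufficient}
Assume (b), and fix $\epsilon\in(0,1]$. It suffices to verify \eqref{eq:hyp}, since Theorem~\ref{th:main} covers all $\lambda\ge1+\epsilon$.

Suppose that $d>\sqrt n$. Sets with $|U|\le d/2$ have $\partial U\ge|U|/2$. By (b), sets with $d/2\le|U|\le n/2$ have $\partial U\ge g\ell_0$ for some $g=\omega(1)$. So \eqref{eq:hyp} holds with $c=\frac12$ and $\ell=\min\{\sqrt g\,\ell_0,\log n\}$.

Suppose that $d\le\sqrt n$, and take $\ell=\log n\le2\ell_0$. By (b), there is a constant $K$ such that $\partial U\ge C\tau$ whenever $K\log n\le|U|\le n/2$. Now let $0<|U|<K\log n$. By averaging, we can add translates of $U$ one at a time, each contributing at least $|U|/2$ new vertices, until their union has between $K\log n$ and $2K\log n$ vertices. This uses at most $3K\log n/|U|$ translates. As $\partial$ is subadditive, $\partial U\ge C\tau|U|/(3K\log n)=\Omega(|U|)$. So \eqref{eq:hyp} holds for some constant $c>0$.

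\subsection{The cut condition is necessary}
Suppose that (a) holds and (b) fails. Then there are a constant $M_0\ge1$ and sets $U_0$ with $|U_0|=\omega(\log n)$, $|U_0|\le n/2$ and $\partial U_0\le M_0\ell_0$. Let $\epsilon=1/(120M_0)$ and $p=\frac{1+\epsilon}{d}$. By (a), there is an integer $k=\Theta(\log n)$ such that
\begin{equation}\label{eq:ercp}
\text{\textbf{whp} exactly one component of $G_p$ has order at least $k$, and its order is $\Omega(n)$.}
\end{equation}
It follows that $G$ is connected. Otherwise $G$ has at least two components, all isomorphic, and the event in \eqref{eq:ercp} has probability at most $\frac12$. We may assume that $\ell_0$ is bounded or tends to infinity.

The next lemma uses the method of atoms, due to Watkins \cite{Wat} and Mader \cite{Mad}.

\begin{lemma}\label{l:atom}
There is a set $U$ with $|U|=\omega(\log n)$ and $\partial U\le M_0\ell_0$ that has $r\ge2$ pairwise disjoint translates, where $r\ge e^{\ell_0/2}$ if $\ell_0\to\infty$.
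\end{lemma}
\begin{proof}
Let $k^*=\min\{|U_0|,\lceil\log^2n\rceil\}$. Among all sets with $k^*\le|U|\le n-k^*$, choose $U$ to minimise $\partial U$, and subject to this to minimise $|U|$. Then $\partial U\le M_0\ell_0$ and $|U|\le n/2$. If $|U|<2k^*$, then by averaging a maximal family of disjoint translates has at least $n/|U|^2$ members, which suffices.

Let $|U|\ge2k^*$, and suppose that a translate $U'\ne U$ meets $U$. If $|U\cap U'|\ge k^*$, then also $|V\setminus(U\cup U')|\ge k^*$. The inequality $\partial(U\cap U')+\partial(U\cup U')\le2\partial U$ then shows that $U\cap U'$ contradicts the choice of $U$. If $|U\cap U'|<k^*$, then $|U\setminus U'|=|U'\setminus U|\ge k^*$. The inequality $\partial(U\setminus U')+\partial(U'\setminus U)\le2\partial U$ again gives a contradiction.

So the translates of $U$ partition $V$, and the stabiliser of $U$ acts transitively on $U$. As $G$ is connected, every vertex of $U$ has a neighbour outside $U$. Hence $|U|\le d\,\partial U$, and $r=n/|U|\ge\max\{2,e^{\ell_0}/(2M_0\ell_0)\}$.
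\end{proof}

Fix such a set $U$, and note that $\phi:=\partial U/|U|=o(1)$. Let $\pi$ be the probability that $G_p[U]$ has a component of order at least $k$. We contradict \eqref{eq:ercp} in two cases.

\paragraph{Case 1: $\pi=\Omega(1)$.}
If $\ell_0$ is bounded, take two disjoint translates of $U$. With probability at least $\pi^2(1-p)^{2M_0d\ell_0}=\Omega(1)$, both contain a component of order at least $k$ and no open edge leaves either of them. This contradicts \eqref{eq:ercp}.

Let $\ell_0\to\infty$. Choose $r'=\lceil e^{\ell_0/6}\rceil$ of the disjoint translates at random. The expected number of edges of $G$ between them is $O(r'^2d\,\partial U/r)=o(d)$. So we can fix translates $U_1,\dots,U_{r'}$ such that \textbf{whp} no open edge joins two of them. Let $\mathcal A_i$ be the event that $G_p[U_i]$ has a component of order at least $k$ with no open edge to $V\setminus\bigcup_jU_j$. These events are independent.

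Take $R$ as in \eqref{eq:3eps}. Let $X=w(U_i^C,W)$, where $W$ is the set of vertices in components of $G_p[U_i]$ of order at least $R$. Then $\Ex X\le3\epsilon M_0\ell_0$, and $\Var X\le2R^2\Ex X$ by Lemma~\ref{l:var}. So \textbf{whp} $X\le4\epsilon M_0\ell_0=\ell_0/30$. Hence
\[
\Prob[\mathcal A_i]\ge(\pi-o(1))(1-p)^{d\ell_0/30}=\Omega(e^{-\ell_0/10}).
\]
Therefore \textbf{whp} at least two of the events $\mathcal A_i$ occur, contradicting \eqref{eq:ercp}.

\paragraph{Case 2: $\pi=o(1)$.}
We use a standard random partition. Take an infinite sequence of independent random translates of $U$, and assign each vertex to the first one that contains it. Let $D$ be the set of edges whose endpoints are assigned differently. The probability that $e\in D$ is at most $n/|U|$ times the probability that a random translate contains exactly one endpoint of $e$. So $\Ex|D|\le\phi dn$. Fix an outcome with $|D|\le\phi dn$. For $S\subseteq V$, let $a(S)$ be the sum of the $D$-degrees of its vertices, divided by $d$. Then $a(V)\le2\phi n$.

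Call the components of $G_p-D$ \emph{fragments}. A fragment $B$ is \emph{bad} if $|B|\ge k$ or $a(B)\ge\sqrt\phi\,k$. Let $Z$ be the union of the bad fragments. Each part of the partition lies in a translate of $U$, so any vertex lies in a fragment of order at least $k$ with probability at most $\pi$. The other bad fragments cover at most $2\sqrt\phi\,n$ vertices. Hence \textbf{whp} $|Z|\le\zeta n$, where $\zeta=\sqrt\pi+2\sqrt\phi=o(1)$.

Call the good fragments and the single vertices of $Z$ \emph{cells}. Each cell is connected in $G_p$ and has fewer than $k$ vertices. Contract the cells of the giant component, and take a rooted spanning tree of the resulting graph. As long as the tree covers at least $2k$ vertices, choose a deepest cell $B$ whose proper descendants cover at least $k$ vertices. The subtree of each child of $B$ covers fewer than $2k$ vertices. So some of these subtrees together cover a set $S$ with $k\le|S|<3k$. Record $A=B\cup S$, delete these subtrees, and repeat.

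By \eqref{eq:ercp}, \textbf{whp} we record $\Omega(n/k)$ distinct sets $A$. The sets $S$ are disjoint, so at least half of them satisfy $a(S)+|S\cap Z|=O(\zeta k)$. Also, $a(B)+|B\cap Z|\le\zeta k+2$ for every cell $B$.

For $A'\subseteq A\subseteq V$, let $\mathcal B(A,A')$ be the event that $G_p[A]$ is connected and every open edge leaving $A$ lies in $D$ or meets $A'$. Each recorded set $A$ satisfies $\mathcal B(A,A\cap Z)$. So for some deterministic $m=o(\log n)$,
\[
\sum_{A,A'}\Prob[\mathcal B(A,A')]=\Omega(n/k),
\]
where the sum is over pairs with $k\le|A|<4k$, $a(A)\le m$ and $|A'|\le m$.

At most $2md$ edges leaving $A$ lie in $D$ or meet $A'$, and $\mathcal B(A,A')$ does not depend on them. Hence $A$ is a component of $G_p$ with probability at least $(1-p)^{2md}\,\Prob[\mathcal B(A,A')]$. Now $(1-p)^{2md}=n^{-o(1)}$, and each $A$ has only $n^{o(1)}$ subsets of size at most $m$. So the number $Y$ of components of $G_p$ with order in $[k,4k)$ has expectation $n^{1-o(1)}$. One edge changes $Y$ by at most two, so $\Var Y=O(n)$ by Lemma~\ref{l:cov}. Thus \textbf{whp} $Y>0$, contradicting \eqref{eq:ercp}. \qed

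\section{Discussion}\label{s:discussion}
For regular graphs of growing degree whose small sets expand, Theorems~\ref{th:main} and~\ref{th:construction} determine the cut size that guarantees the ERCP up to an absolute constant factor. They do not determine that factor.

\begin{question}
Let $d=\omega(1)$ and $d=o(\log n)$. What is the smallest constant $C(\epsilon)$ such that, for all $c,\delta>0$, the condition $e(U,U^C)\ge d\min\{c|U|,(C(\epsilon)+\delta)\log n\}$ for $|U|\le n/2$ forces the ERCP? Does $\epsilon^{5/2}C(\epsilon)$ converge as $\epsilon\to0$?
\end{question}

The necessity part of Theorem~\ref{th:transitive} uses symmetry to turn one small cut into many. In a general regular graph, a single cut with $\omega(d)$ edges need not be an obstruction, so a characterisation would have to account for the number of small cuts as well as their size. We have not obtained one. Finally, we have kept $\epsilon$ fixed throughout, and it would be interesting to know how fast it may tend to zero in Theorem~\ref{th:main}.

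\end{document}
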